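\documentclass[twocolumn,prb,aps,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{
Exact Dimer Ground States on Tree Graphs and Beyond:\\
Sharp Condition, Stability, and Dependence on Spin Size
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For tree-graph Heisenberg models whose couplings do not decrease toward the leaves, we obtain the necessary and sufficient condition for a product of singlet dimers to be the unique ground state.
The condition holds for every spin size $S$, and the gap equals the smallest cost of a path in the tree.
The ground state stays exact under every Heisenberg perturbation that keeps it an eigenstate and has a sufficiently small coupling matrix.
For $S=1/2$, a matrix norm up to one tenth of the gap is allowed, whatever the tree and its size.
We also prove Schmidt's conjecture that, on any graph, the set of couplings with an exact dimer ground state shrinks as $S$ grows.
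Recognizing this set on general graphs is shown to be coNP-hard.
\end{abstract}

\maketitle

\section{Introduction}

Few frustrated magnets have a ground state that can be written down, and in many of them that state is a product of singlet dimers.
The Majumdar-Ghosh chain\cite{MG} and the Shastry-Sutherland model\cite{SS} are the standard examples.
Sufficient conditions for such a ground state are known for many other chains and ladders,\cite{Kumar,Lamas} most recently with couplings of arbitrary range.\cite{Wardyn}
Schmidt\cite{Schmidt} studied the convex cone of all couplings for which a given dimer product is a ground state.
He determined it for classical spins and for some very small quantum clusters, and conjectured that it shrinks as the spin size $S$ grows.
Recently, Hikihara\cite{Hikihara} proved that an $S=1/2$ antiferromagnet built on a binary tree has a unique dimer ground state if its couplings increase strictly from the root to the leaves.
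That condition is only sufficient, and it concerns a family with $N-1$ parameters for $N$ spins.

In this work, we sharpen that theorem and extend it to all $S$ and to models with no tree structure.
We study
\begin{equation}
\mathcal{H}=\sum_{i\ne j}J_{ij}\,{\bm s}_i\cdot{\bm s}_j ,
\label{eq:Ham}
\end{equation}
with an even number $N$ of spins of size $S$ and a real symmetric matrix $J$ with zero diagonal.
For tree models with nondecreasing couplings, we find the necessary and sufficient condition for the dimer ground state, together with the exact gap.
The condition is weaker than that of Ref.~\onlinecite{Hikihara} for $S=1/2$, while for $S\ge1$ strictly increasing couplings turn out not to suffice.
We then show that the ground state persists in a region with $N(3N-2)/8$ free parameters, the largest possible number, and we bound the radius of this region from below.
The method also proves Schmidt's conjecture, which to our knowledge has remained open.

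Section~\ref{sec:model} defines the tree models, and Sec.~\ref{sec:GS} derives the condition and the gap.
In Sec.~\ref{sec:beyond}, we turn to general couplings and treat the stability, the dependence on $S$, and the obstacle to an exact criterion on all graphs.
Section~\ref{sec:summary} collects the results and their limitations.

\section{Model and Tree Graph}\label{sec:model}

Take a rooted binary tree with one spin on each of its $N$ leaves.
The block of a vertex $v$ is the set of leaves descending from it, and $\tilde{\bm S}_v$ is the total spin of the block.
Following Ref.~\onlinecite{Hikihara}, we set $J_{ij}=J_v$ when $v$ is the lowest common ancestor of $i$ and $j$.
With $c_{\rm L}(v)$ and $c_{\rm R}(v)$ the children of $v$, this gives
\begin{eqnarray}
\mathcal{H}_{\rm tree}
&=&\sum_v 2J_v\,\tilde{\bm S}_{c_{\rm L}(v)}\cdot\tilde{\bm S}_{c_{\rm R}(v)}
\nonumber\\
&=&\sum_v w_v\,\tilde{\bm S}_v^2+{\rm const.}
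\label{eq:Htree}
\end{eqnarray}
The sums run over internal vertices.
Here $w_v=J_v-J_{p(v)}$, where $p(v)$ is the parent of $v$.
We attach to the root an extra parent $\infty$ with $J_\infty=0$.
Unless stated otherwise, we assume
\begin{equation}
w_v\ge0\quad\mbox{for all internal }v .
\label{eq:mono}
\end{equation}
Since equality is allowed, $m$-ary trees are included: a vertex with $m$ children is resolved into binary vertices sharing one value of $J_v$.

We call the edge from $v$ to $p(v)$ the \emph{line} $v$.
A line is even or odd according to the number of spins in its block.
Three lines meet at an internal vertex, and either none or two of them are odd.
We call the vertex a \emph{junction} in the first case and a \emph{port} in the second.
The lines of the leaves are odd, and that of the root is even.
The odd lines therefore form disjoint \emph{dimer paths}, which join the leaves in pairs.
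Let $|\Psi\rangle$ be the product of the singlets on these pairs.

The spectrum follows from adding the spins successively along the tree.\cite{Steinigeweg}
Give each line a spin label $j_v$, with $j_v=S$ on the leaves.
A labeling is \emph{admissible} if the three labels at each internal vertex obey the triangle inequalities and have an integer sum.
Each admissible labeling specifies exactly one multiplet, and these multiplets span the Hilbert space.

An even block is a union of dimers, and an odd block is such a union plus one spin.
Hence $|\Psi\rangle$ is the singlet with labels $j^0_v=0$ on even lines and $j^0_v=S$ on odd lines.
For any admissible labeling, $\delta_v=j_v-j_v^0$ is an integer and vanishes on the leaves.
Its energy, measured from the energy $E_\Psi$ of $|\Psi\rangle$, is
\begin{equation}
\epsilon(j)=\sum_v w_v\,\delta_v\,(\delta_v+2j_v^0+1).
\label{eq:eps}
\end{equation}

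For any Hamiltonian having $|\Psi\rangle$ as an eigenstate, we define
\begin{equation}
\Delta=\min_{\phi\perp\Psi,\ \|\phi\|=1}\langle\phi|\mathcal{H}|\phi\rangle-E_\Psi .
\end{equation}
The state $|\Psi\rangle$ is a ground state if and only if $\Delta\ge0$.
It is the unique one if and only if $\Delta>0$, and $\Delta$ is then the gap.

\section{Exact Ground State}\label{sec:GS}

\subsection{Perfect-Binary Tree}\label{subsec:PBT}

The method is easiest to see on the perfect-binary tree.
Here all internal lines are even.
The vertices of the lowest layer are ports, and all higher ones are junctions.

Given an admissible labeling, draw $2j_v$ parallel strands on each internal line, as is customary for spin networks.\cite{Penrose}
At a junction with lines $a$, $b$, and $c$, connect
\begin{equation}
n_{ab}=j_a+j_b-j_c
\label{eq:junction}
\end{equation}
strands of $a$ to strands of $b$, and do likewise for the other two pairs.
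These numbers are nonnegative integers, and $n_{ab}+n_{ac}=2j_a$, so every strand is continued.
A strand never turns back, and the tree has no loops.
Each complete strand is thus a path $P$ whose ends are ports or $\infty$.

Assign to such a path the cost $c(P)=\sum_{v\in P}2w_v$.
Since $j(j+1)\ge2j$ for integers $j\ge0$, we have
\begin{equation}
\epsilon(j)\ge\frac12\sum_{\rm strands}c(P).
\label{eq:strand}
\end{equation}
Any labeling other than $j^0$ has at least two strands, so its energy is at least the smallest cost.
Conversely, putting $j_v=1$ on one path and $j_v=0$ on the other internal lines gives an admissible labeling of energy $c(P)$.

The gap is therefore the smallest cost of a path, for every $S$.
For example, if $N\ge4$ and the coupling in the $\ell$th layer from the leaves is $J^{(\ell)}$, then
\begin{equation}
\Delta=\min\{2J^{(1)},\,4(J^{(1)}-J^{(2)})\}.
\end{equation}

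\subsection{Generic Tree Graph}\label{subsec:generic}

A generic tree has internal odd lines.
For $S\ge1$, the label of such a line can drop below $S$, which lowers the energy.
We account for this by the line costs
\begin{equation}
c_v=\left\{
\begin{array}{ll}
2w_v & (v\ \mbox{even}),\\
3w_v & (v\ \mbox{odd},\ S=1/2),\\
-2Sw_v & (v\ \mbox{odd},\ S\ge1).
\end{array}\right.
\label{eq:cost}
\end{equation}
We call a path in the tree \emph{allowed} if it contains at least one line, its first and last lines are even, and each of its end points is a port or $\infty$.
An allowed path contains no line of a leaf.
We define
\begin{equation}
c(P)=\sum_{v\in P}c_v,\qquad c_*=\min_{P\ {\rm allowed}}c(P).
\end{equation}

First, we show that each allowed path gives an eigenstate.
Put $j_v=1$ on the even lines of $P$ and $j_v=\bar S$ on its odd lines, where $\bar S=3/2$ for $S=1/2$ and $\bar S=S-1$ for $S\ge1$.
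Keep $j_v=j^0_v$ elsewhere.
At a vertex of $P$, the three labels are $(1,1,0)$ for a junction, and $(S,S,1)$, $(\bar S,S,1)$, or $(\bar S,\bar S,0)$ for a port.
All these triples are admissible.
By Eq.~(\ref{eq:eps}) the energy is exactly $c(P)$, so $\Delta\le c_*$.

Next, we bound the energy of an arbitrary admissible labeling.
On an even line, $\delta\ge0$ and $\delta(\delta+1)\ge2\delta$.
On an odd line with $S=1/2$, $\delta\ge0$ and $\delta(\delta+2)\ge3\delta$.
On an odd line with $S\ge1$, $\delta(\delta+2S+1)\ge-2S|\delta|$ for every integer $\delta$.
Together with Eq.~(\ref{eq:mono}), these give
\begin{equation}
\epsilon(j)\ge\sum_v c_v|\delta_v| .
\label{eq:linear}
\end{equation}

Now draw $2|\delta_v|$ strands on each line, and connect them at the junctions by Eq.~(\ref{eq:junction}).
At a port with odd lines $a,b$ and even line $e$, the triangle inequality reads
\begin{equation}
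|\delta_a-\delta_b|\le\delta_e .
\label{eq:port}
\end{equation}
If $\delta_a\delta_b>0$, connect $2\min(|\delta_a|,|\delta_b|)$ strands of $a$ to strands of $b$.
Otherwise, make no such connection.
In both cases, $2|\delta_a-\delta_b|$ strands of the odd lines are left over, and Eq.~(\ref{eq:port}) lets us connect all of them to strands of $e$.
The remaining strands of $e$ end at the port.

A complete strand again never turns back, and it can end only on an even line, at a port or at $\infty$.
It is thus an allowed path, and Eq.~(\ref{eq:linear}) becomes Eq.~(\ref{eq:strand}).
There are at least two strands when $j\ne j^0$.
Hence $c_*\ge0$ implies $\Delta\ge c_*$.

We have proved the following.
\emph{For any spin size and any tree obeying Eq.~(\ref{eq:mono}), $|\Psi\rangle$ is a ground state if and only if $c_*\ge0$.
It is the unique ground state if and only if $c_*>0$, and the gap is then}
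\begin{equation}
\Delta=c_* .
\label{eq:gap}
\end{equation}

\subsection{Degenerate and Competing Ground States}\label{subsec:degenerate}

For $S=1/2$, no cost is negative.
A maximal stretch of even lines in an allowed path is itself an allowed path, so the minimum is reached on a path with even lines only.
The sum of $w_v$ along it telescopes, and
\begin{equation}
\Delta=2\min_{u,u'}\,(J_u+J_{u'}-2J_{u\wedge u'}).
\label{eq:gaphalf}
\end{equation}
Here $u$ and $u'$ are distinct ports or $\infty$, joined by even lines, and $u\wedge u'$ is the highest vertex on the path between them.
The ground state is degenerate exactly when $J_v$ is constant along one such path.
The theorem of Ref.~\onlinecite{Hikihara} is the special case in which all $w_v$ are positive.
Equation~(\ref{eq:gaphalf}) shows that strict increase is never needed on an odd line, and is needed only once on each even path.

For $S\ge1$, the odd lines favor other states.
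Consider four spins, where $v_1$ joins spins 1 and 2, $v_2$ adds spin 3, and the root $v_3$ adds spin 4.
The allowed paths are $\{v_1\}$, $\{v_3\}$, and $\{v_1,v_2,v_3\}$.
The dimer state is the unique ground state if and only if
\begin{equation}
w_{v_1}>0,\quad w_{v_3}>0,\quad w_{v_1}+w_{v_3}>S\,w_{v_2}.
\end{equation}
The strictly increasing couplings $(J_{v_3},J_{v_2},J_{v_1})=(1,4,5)$ violate this for every $S\ge1$.
The extension to larger spins suggested in Ref.~\onlinecite{Hikihara} thus requires the additional path condition.

If some $w_v$ are negative, Eq.~(\ref{eq:linear}) can fail, but Eq.~(\ref{eq:eps}) can still be minimized by standard dynamic programming.
For each line $v$ and each value of $j_v$, one stores the two lowest partial energies, with repetition, among the admissible labelings of its subtree.
These follow from the data of the two children.
The data at the root give $\Delta$ in a number of steps polynomial in $N$ and $S$.

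\section{Models beyond Tree Graphs}\label{sec:beyond}

\subsection{Dimer Operators}\label{subsec:operators}

We now allow arbitrary couplings and any fixed pairing of the spins.
Label the two spins of dimer $k$ by $k\sigma$ with $\sigma=\pm$, and put
\begin{equation}
{\bm T}_k={\bm s}_{k+}+{\bm s}_{k-},\qquad {\bm D}_k={\bm s}_{k+}-{\bm s}_{k-}.
\end{equation}
For $k\ne l$, define
\begin{equation}
(A_{kl},B_{kl},C_{kl})=\frac14\sum_{\sigma,\tau}(1,\tau,\sigma\tau)\,J_{k\sigma,l\tau},
\label{eq:ABC}
\end{equation}
and set $A_{kk}=J_{k+,k-}$ and $B_{kk}=C_{kk}=0$.
With $E_\Psi=-2S(S+1)\sum_kA_{kk}$, Eq.~(\ref{eq:Ham}) becomes
\begin{equation}
\mathcal{H}-E_\Psi=K_S(A,B)+\sum_{k\ne l}C_{kl}{\bm D}_k\cdot{\bm D}_l ,
\end{equation}
where
\begin{equation}
K_S(A,B)=\sum_{k,l}\left(A_{kl}{\bm T}_k\cdot{\bm T}_l+2B_{kl}{\bm T}_k\cdot{\bm D}_l\right).
\label{eq:K}
\end{equation}

The operator $K_S$ annihilates $|\Psi\rangle$.
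The vector ${\bm D}_k\cdot{\bm D}_l|\Psi\rangle$ is nonzero and has triplets exactly on the dimers $k$ and $l$.
Hence $|\Psi\rangle$ is an eigenstate if and only if $C=0$.
This is Schmidt's balance condition,\cite{Schmidt} and we call such couplings \emph{balanced}.
They form a linear space of dimension $N(3N-2)/8$.

We also recall the matrix elements of ${\bm D}$.
A dimer has one multiplet $|t,m\rangle$ for each total spin $t=0,\dots,2S$, with parity $(-1)^{2S-t}$ under the exchange of its spins.
The vector ${\bm D}$ is odd under this exchange, so it changes $t$ by exactly one.
Write ${\bm D}={\bm D}^++{\bm D}^-$, where ${\bm D}^-$ lowers $t$ and ${\bm D}^+$ is its adjoint.

By the Wigner-Eckart theorem, the block of ${\bm D}^-$ from $t$ to $t-1$ is $\rho_t{\bm X}_t$, where the matrices ${\bm X}_t$ do not depend on $S$.
We normalize them by ${\rm tr}\,{\bm X}_t^\dagger\cdot{\bm X}_t=t$, and choose the phases of the multiplets so that $\rho_t\ge0$.
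The trace of ${\bm D}^2=4S(S+1)-{\bm T}^2$ over the multiplet $t$ gives
\begin{equation}
t\rho_t^2+(t+1)\rho_{t+1}^2=(2t+1)[4S(S+1)-t(t+1)].
\end{equation}
The solution is
\begin{equation}
\rho_t^2=(2S+1)^2-t^2 .
\label{eq:rho}
\end{equation}
On the multiplet $t$, the scalar ${\bm D}^+\cdot{\bm D}^-$ equals $t\rho_t^2/(2t+1)$.
For $t\ge1$ we have $\rho_t^2\le4S(S+1)$ and $(2t+1)(t+1)\ge6$.
Therefore
\begin{equation}
{\bm D}^+\cdot{\bm D}^-\le\kappa\,{\bm T}^2,\qquad \kappa=\frac23S(S+1).
\label{eq:kappa}
\end{equation}

\subsection{Stability of the Exact Ground State}\label{subsec:stability}

Consider a tree model with $c_*>0$, and add to it a Heisenberg interaction $V$ with coupling matrix $W$.
In general, $V$ does not conserve any proper block spin.
It must be balanced if $|\Psi\rangle$ is to remain an eigenstate.

First, we show that the tree Hamiltonian penalizes every excited dimer.
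For an allowed path $P$, let $m(P)\ge1$ be the number of pairs $(e,u)$ such that $e$ is an even line of $P$ and $u$ is a port at an end of $e$.
Define
\begin{equation}
\gamma=\frac{1}{2S+1}\min_{P\ {\rm allowed}}\frac{c(P)}{m(P)}>0 .
\label{eq:gamma}
\end{equation}
Let $e(u)$ be the even line at the port $u$.
It carries $2j_{e(u)}$ strands, so Eq.~(\ref{eq:strand}) gives
\begin{equation}
\epsilon(j)\ge(2S+1)\,\gamma\sum_{{\rm ports}\ u}j_{e(u)} .
\label{eq:portsum}
\end{equation}

Let $u_0$ be the highest port on the path of dimer $k$.
Its block consists of the dimer and the even blocks attached at the other ports $u$ of this path.
Thus $\tilde{\bm S}_{u_0}={\bm T}_k+\sum_{u\ne u_0}\tilde{\bm S}_{e(u)}$, and the squares of all these spins commute.
In a joint eigenspace, the addition rule for angular momenta gives $t_k\le\sum_uj_{e(u)}$, with $u_0$ included in the sum.
Moreover, $t_k(t_k+1)\le(2S+1)t_k$.
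This proves the operator inequality ${\bm T}_k^2\le(2S+1)\sum_u\hat\jmath_{e(u)}$, where $\hat\jmath_e$ is the operator with eigenvalues $j_e$.
Each port lies on one dimer path, so summing over $k$ and using Eq.~(\ref{eq:portsum}) yields
\begin{equation}
\mathcal{H}_{\rm tree}-E_\Psi\ge\gamma\sum_k{\bm T}_k^2 .
\label{eq:coercive}
\end{equation}

Next, we bound $V$.
Up to a constant it equals $K_S(A,B)$, with $A$ and $B$ computed from $W$.
The vector ${\bm Y}_l=\sum_kB_{kl}{\bm T}_k$ does not act on dimer $l$.
For any $z_l>0$, we therefore have
\begin{eqnarray}
0&\le&z_l^{-1}(z_l{\bm D}_l^-+{\bm Y}_l)^\dagger\cdot(z_l{\bm D}_l^-+{\bm Y}_l)
\nonumber\\
&\le&z_l\kappa\,{\bm T}_l^2+{\bm Y}_l\cdot{\bm D}_l+z_l^{-1}{\bm Y}_l^2 ,
\end{eqnarray}
where Eq.~(\ref{eq:kappa}) was used.
We sum over $l$ and add Eq.~(\ref{eq:coercive}).
Writing $Z={\rm diag}(z_l)$ and measuring the energy from that of $|\Psi\rangle$, we find
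\begin{eqnarray}
\mathcal{H}_{\rm tree}+V&\ge&\sum_{k,l}Q_{kl}{\bm T}_k\cdot{\bm T}_l ,
\\
Q&=&\gamma+A-2\kappa Z-2BZ^{-1}B^{\rm T}.
\label{eq:Q}
\end{eqnarray}
Diagonalizing $Q$ shows that the right-hand side is at least $\lambda_{\min}(Q)\sum_k{\bm T}_k^2$, where $\lambda_{\min}$ denotes the lowest eigenvalue.
On states orthogonal to $|\Psi\rangle$, we have $\sum_k{\bm T}_k^2\ge2$.
Hence $\Delta\ge2\lambda_{\min}(Q)$ whenever $Q$ is positive definite.

To simplify this criterion, let $\|\cdot\|$ be the spectral norm and choose $z_l=\|B\|/\sqrt\kappa$ (or let $z_l\to0$ if $B=0$).
Then
\begin{equation}
\lambda_{\min}(Q)\ge\gamma+\lambda_{\min}(A)-4\sqrt\kappa\,\|B\| .
\label{eq:simple}
\end{equation}
In the orthonormal basis of even and odd combinations of the sites $k\pm$, the even-odd block of $W$ is $2B$.
The even-even block is $2A-{\rm diag}(A_{kk})$, and $|A_{kk}|\le\|W\|$.
It follows that $\|B\|\le\|W\|/2$ and $\|A\|\le\|W\|$.

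This establishes the stability.
\emph{The state $|\Psi\rangle$ is the unique ground state of $\mathcal{H}_{\rm tree}+V$ for every balanced $W$ with}
\begin{equation}
(1+2\sqrt\kappa)\,\|W\|<\gamma ,
\label{eq:radius}
\end{equation}
\emph{and the gap is at least $2[\gamma-(1+2\sqrt\kappa)\|W\|]$.}
The signs and the range of the added couplings are unrestricted.

For $S=1/2$, the radius is fixed by the gap $\Delta$ of the tree model up to a universal factor.
Each maximal even stretch of an allowed path costs at least $\Delta$.
It contributes at most two to $m(P)$, because its inner vertices are junctions.
Thus $\gamma\ge\Delta/4$, and since $4(1+\sqrt2)<10$, Eq.~(\ref{eq:radius}) holds whenever
\begin{equation}
\|W\|\le\Delta/10 .
\end{equation}
In the other direction, lowering every intradimer coupling by $x$ is a perturbation of norm $x$.
It adds $-x\sum_k{\bm T}_k^2$ and destroys the dimer ground state for $x>\Delta/2$.
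The optimal radius thus lies between $\Delta/10$ and $\Delta/2$ for every tree and every $N$.

The tree entered only through Eq.~(\ref{eq:coercive}).
With $\gamma=0$, Eqs.~(\ref{eq:Q}) and (\ref{eq:simple}) are therefore criteria for any balanced model.
Around isolated dimers of coupling $J_{\rm d}$, Eq.~(\ref{eq:radius}) holds with $\gamma=J_{\rm d}$ and gives a radius of order $J_{\rm d}/S$, independent of $N$.
The radius in Proposition~3 of Ref.~\onlinecite{Schmidt}, measured there by the lowest eigenvalue of the perturbing matrix, is $2J_{\rm d}/[NS(S+1)]$.

The factor $\sqrt\kappa$ has the correct order.
Put dimer $k$ in the state $|1,1\rangle$, and every other dimer in $\cos\theta_l|0,0\rangle+\sin\theta_l|1,0\rangle$.
The latter has $\langle{\bm T}_l\rangle=0$, $\langle{\bm T}_l^2\rangle=1-\cos2\theta_l$, and $\langle D^z_l\rangle=\sqrt{2\kappa}\sin2\theta_l$.
Minimizing over the angles gives
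\begin{equation}
\langle K_S\rangle=2A_{kk}-\sum_{l\ne k}\left(\sqrt{A_{ll}^2+8\kappa B_{kl}^2}-A_{ll}\right).
\label{eq:trial}
\end{equation}
Let $A$ be $\mu>0$ times the identity, and let $b$ be the largest Euclidean norm of a row of $B$.
Since $\sqrt{\mu^2+x}-\mu$ is subadditive in $x$, Eq.~(\ref{eq:trial}) shows that $\mu\ge\sqrt\kappa\,b$ is necessary for a dimer ground state.
By Eq.~(\ref{eq:simple}), $\mu>4\sqrt\kappa\|B\|$ is sufficient.
When the rows of $B$ are orthogonal, $b=\|B\|$ and the two conditions differ by a factor of four for all $N$ and $S$.

\subsection{Dependence on the Spin Size}\label{subsec:spin}

We now compare two spin sizes $S<S'$, using primes for the larger one.
Let $\Delta_S(A,B)$ be the value of $\Delta$ for $K_S(A,B)$.
By Eq.~(\ref{eq:rho}), the ratio $\rho_t/\rho_t'$ decreases with $t$ for $1\le t\le2S$.
Its largest value is
\begin{equation}
r=\frac{\rho_1}{\rho_1'}=\sqrt{\frac{S(S+1)}{S'(S'+1)}}<1 .
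\end{equation}

Fix $\lambda\ge r$.
We embed the smaller dimer in the larger one and reduce the matrix elements of ${\bm D}'$ by dephasing.
Let $\eta_1,\dots,\eta_{2S}$ be independent random signs with means
\begin{equation}
\overline{\eta_t}=\frac{\rho_t}{\lambda\rho'_t}\in(0,1].
\end{equation}
Define an isometry by
\begin{equation}
U|t,m\rangle=\eta_1\eta_2\cdots\eta_t\,|t,m\rangle' ,
\end{equation}
where the product is $1$ for $t=0$.
For every choice of signs, $U^\dagger{\bm T}'U={\bm T}$ and $U^\dagger{\bm T}'^2U={\bm T}^2$.
The block of $U^\dagger{\bm D}'U$ from $t$ to $t-1$ is $\eta_t\rho_t'{\bm X}_t$.
Hence
\begin{equation}
\overline{U^\dagger{\bm D}'U}={\bm D}/\lambda .
\end{equation}

Let $\mathcal{U}$ be the tensor product of independent copies of $U$, one for each dimer.
In Eq.~(\ref{eq:K}), every term other than ${\bm T}_k^2$ is a product of operators on two different dimers.
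The average therefore factorizes, and we obtain the identity
\begin{equation}
K_S(A,B)=\overline{\mathcal{U}^\dagger K_{S'}(A,\lambda B)\,\mathcal{U}} .
\label{eq:identity}
\end{equation}
Each $\mathcal{U}$ maps $|\Psi\rangle$ to $|\Psi'\rangle$.
It thus maps unit vectors orthogonal to $|\Psi\rangle$ to unit vectors orthogonal to $|\Psi'\rangle$.
Taking expectation values in Eq.~(\ref{eq:identity}) gives
\begin{equation}
\Delta_S(A,B)\ge\Delta_{S'}(A,\lambda B)\qquad(\lambda\ge r).
\label{eq:compare}
\end{equation}

A model with a dimer ground state is necessarily balanced, so the choice $\lambda=1$ proves the conjecture in Sec.~3.2 of Ref.~\onlinecite{Schmidt}.
\emph{For any couplings $J_{ij}$, if the dimer product is a ground state for spin $S'$, then it is a ground state for every $S<S'$.
Uniqueness is inherited as well, and the gap for $S$ is at least the gap for $S'$.}
In particular, the exact dimer phase of the Shastry-Sutherland model cannot expand as $S$ grows, on any cluster.
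Its boundary has been studied numerically for $S=1$, $3/2$, and $2$.\cite{Wu,Nakano}

The choice $\lambda=r$ gives the rate of shrinking.
Let $A$ be positive definite and $B\ne0$, and let $\Lambda_S$ be the largest $x\ge0$ with $\Delta_S(A,xB)\ge0$.
It is finite by Eq.~(\ref{eq:trial}).
Applying Eq.~(\ref{eq:compare}) to the matrix $\Lambda_{S'}B/r$ gives $\Lambda_S\ge\Lambda_{S'}/r$, while Eq.~(\ref{eq:simple}) gives $\Lambda_S\ge\lambda_{\min}(A)/(4\sqrt\kappa\|B\|)$.
Hence \emph{$\sqrt{S(S+1)}\,\Lambda_S$ is nonincreasing in $S$ and converges to a positive limit.}

\subsection{Hardness for General Graphs}\label{subsec:hard}

Finally, we ask whether an efficient exact criterion can exist without a tree.
Let $G$ be a graph on the vertices $1,\dots,n$, with maximal degree $d$ and independence number $\alpha$.
Given an integer $q\ge1$, deciding whether $\alpha\ge q$ is NP-complete.\cite{Karp}
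Take $S=1/2$ dimers $0,1,\dots,n$, put $f=2d+2$, and define
\begin{eqnarray}
K_G&=&\frac{2q-1}{4}{\bm T}_0^2+\frac{f-1}{2}\sum_{k=1}^n{\bm T}_k^2
\nonumber\\
&&-f\sum_{k=1}^n{\bm T}_0\cdot{\bm T}_k+\sum_{\{k,l\}\in G}{\bm T}_k\cdot{\bm T}_l .
\end{eqnarray}
Every $t_k$ is conserved.
Let $M$ be the set of $k\ge1$ with $t_k=1$, and let $\nu(M)$ be the number of edges inside $M$.

If $t_0=0$, we use ${\bm T}_k\cdot{\bm T}_l\ge-2$ and $2\nu(M)\le d|M|$ to obtain $K_G\ge(f-1-d)|M|\ge|M|$.
If $t_0=1$, we put $R_{kl}=1-{\bm T}_k\cdot{\bm T}_l$ and find
\begin{eqnarray}
K_G&=&q-\frac12-|M|+\nu(M)
\nonumber\\
&&+f\sum_{k\in M}R_{0k}-\sum_{\{k,l\}\in G,\ k,l\in M}R_{kl}.
\label{eq:KG}
\end{eqnarray}

The operator $R_{kl}$ is the sum of the four singlet projectors $\Pi_{ij}$ with $i$ in dimer $k$ and $j$ in dimer $l$.
For three spins $i,j,h$, the three projectors vanish on total spin $3/2$ and add up to $3/2$ on total spin $1/2$.
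On the latter space, $2\Pi_{ih}+2\Pi_{jh}-\Pi_{ij}=3(1-\Pi_{ij})\ge0$.
Summing over $i$, $j$, and the two spins $h$ of dimer $0$ gives $R_{kl}\le2R_{0k}+2R_{0l}$.
Since $f\ge2d$, the second line of Eq.~(\ref{eq:KG}) is nonnegative, and it vanishes when all triplets are fully polarized.

Removing one end of each edge inside $M$ leaves an independent set, so $\max_M[|M|-\nu(M)]=\alpha$.
The lowest energy with $t_0=1$ is therefore $q-1/2-\alpha$.
Thus $\Delta\ge1/2$ if $\alpha<q$, and $\Delta\le-1/2$ if $\alpha\ge q$.

To remove the ferromagnetic bonds, take two copies of the system and add $f$ times the square of their total spin.
All $J_{ij}$ are then positive.
If $\alpha<q$, the added term is nonnegative and annihilates $|\Psi\rangle$, so $\Delta\ge1/2$ still holds.
If $\alpha\ge q$, identical lowest multiplets of the two copies can be coupled to a total singlet, whose energy is at most $-1$.

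We conclude that \emph{deciding whether a given dimer eigenstate of an $S=1/2$ Heisenberg antiferromagnet is a ground state is coNP-hard.}
Unless ${\rm P}={\rm NP}$, no criterion that can be checked in polynomial time is both necessary and sufficient on all graphs.

\section{Summary}\label{sec:summary}

We have determined exactly when a tree-graph Heisenberg model with nondecreasing couplings has the dimer product as its unique ground state.
For every $S$, this happens if and only if all allowed paths have positive cost, and the gap is the smallest cost.
The ground state remains exact under all balanced perturbations in an explicit ball, whose radius for $S=1/2$ is optimal up to a factor of five.
On arbitrary graphs, we have proved that the region with an exact dimer ground state shrinks as $S$ grows, and that recognizing it is coNP-hard.

The path formula requires Eq.~(\ref{eq:mono}), and for other tree couplings we have given only an exact algorithm.
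Away from trees, the criterion (\ref{eq:Q}) is sufficient but not necessary.
The comparison of spin sizes uses the fact that each total spin occurs once in a dimer.
It does not settle the corresponding conjecture for trimers,\cite{SchmidtRichter} which is a natural next problem.

\begin{thebibliography}{99}

\bibitem{MG}
C. K. Majumdar and D. K. Ghosh, J. Math. Phys. {\bf 10}, 1388 (1969);
C. K. Majumdar, J. Phys. C {\bf 3}, 911 (1970).

\bibitem{SS}
B. S. Shastry and B. Sutherland, Physica B+C {\bf 108}, 1069 (1981).

\bibitem{Kumar}
B. Kumar, Phys. Rev. B {\bf 66}, 024406 (2002).

\bibitem{Lamas}
C. A. Lamas and J. M. Matera, Phys. Rev. B {\bf 92}, 115111 (2015).

\bibitem{Wardyn}
J. Wardyn and M. Panfil, arXiv:2607.01081.

\bibitem{Schmidt}
H.-J. Schmidt, J. Phys. A {\bf 38}, 2123 (2005); arXiv:cond-mat/0407104.

\bibitem{Hikihara}
T. Hikihara, arXiv:2511.09358.

\bibitem{Steinigeweg}
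R. Steinigeweg and H.-J. Schmidt, arXiv:math-ph/0504009.

\bibitem{Penrose}
R. Penrose, in {\it Quantum Theory and Beyond}, edited by T. Bastin (Cambridge University Press, Cambridge, 1971).

\bibitem{Wu}
H.-Q. Wu, M. Wu, and S.-S. Gong, arXiv:2605.24409.

\bibitem{Nakano}
H. Nakano, T. Sakai, and Y. Hosokoshi, arXiv:2601.21328.

\bibitem{Karp}
R. M. Karp, in {\it Complexity of Computer Computations}, edited by R. E. Miller and J. W. Thatcher (Plenum, New York, 1972), p.~85.

\bibitem{SchmidtRichter}
H.-J. Schmidt and J. Richter, arXiv:1006.4299.

\end{thebibliography}

\end{document}
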